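\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}

\title{Harish-Chandra expansion and Baker--Akhiezer specialisations of hyperbolic relativistic Calogero--Moser eigenfunctions}
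\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Halln\"as showed that the joint eigenfunctions $J_N$ of the hyperbolic relativistic Calogero--Moser system are antisymmetrised Baker--Akhiezer functions when the coupling is a positive integer multiple of one period, under two restrictions on the periods. We extend this to arbitrary coupling: for every $N$, the function $J_N$ is a sum over permutations of products of two $q$-Harish-Chandra series with modular dual bases. With its terms suitably grouped, the expansion converges for all positive periods, and for real coupling and irrational period ratio it does so in the whole Weyl chamber. We also prove the global meromorphy of $J_N$ conjectured by Halln\"as and Ruijsenaars. Finally, we express $J_N$ through Baker--Akhiezer functions for every coupling in the period lattice and all periods.
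\end{abstract}

\section{Introduction}
The relativistic Calogero--Moser system of hyperbolic type \cite{Rui87} describes $N\geq 2$ interacting particles on a line. It depends on two periods $a_\pm$ and a coupling $b$, all positive in the physical regime. After a similarity transformation, its quantum integrals are the $2N$ commuting analytic difference operators
\be\label{A}
A_{r,\de}=\sum_{\substack{I\subset\{1,\ldots,N\}\\ |I|=r}}\ \prod_{\substack{j\in I\\ k\notin I}}\frac{\sinh(\pi(x_j-x_k-ib)/a_\de)}{\sinh(\pi(x_j-x_k)/a_\de)}\prod_{j\in I}T_{j,\de},
\ee
where $T_{j,\de}=\exp(-ia_{-\de}\partial_{x_j})$, $r=1,\ldots,N$ and $\de=+,-$.

Halln\"as and Ruijsenaars \cite{HR14} constructed symmetric joint eigenfunctions $J_N(b;x,y)$ as $N(N-1)/2$-fold integrals. They conjectured that $J_N$ is globally meromorphic with prescribed poles, proved this for $N\leq 3$ \cite{HR18}, and found the dominant asymptotics for all $N$ \cite{HR21}. Belousov, Derkachov, Kharchev and Khoroshkin \cite{BDKK24a,BDKK24b} allowed complex periods and established, among other things, the duality between $x$ and $y$.

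For each fixed $\de$, the operators \eqref{A} are Macdonald operators with parameters
\be\label{qt}
q_\de=e^{-2\pi ia_{-\de}/a_\de},\qquad t_\de=e^{-2\pi ib/a_\de}.
\ee
They therefore have power series eigenfunctions, the $q$-Harish-Chandra series \cite{LS08,vMS10,NS12}. For $t_\de\in q_\de^{\Z}$ these reduce to the elementary Baker--Akhiezer (BA) functions of \cite{ES98,Cha02}. The main theorem of Halln\"as \cite{Hal25} identifies $J_N$ with an antisymmetrised BA-function when $a_+=1$, $b=m$ is a positive integer, and $a_->m-1$ is irrational. The relation between $J_N$ and the series for general coupling is posed there as an open problem.

In this paper we solve that problem. Thm.~\ref{Thm:exp} expands $J_N$, for all $N$ and all $b\in\C$, in products of two Harish-Chandra series, one for each $\de$. For positive periods we have $|q_\pm|=1$, so the series may diverge because of small denominators, and for rational $a_-/a_+$ they are in general undefined. Thm.~\ref{Thm:sum} shows that these singularities cancel between the two factors, which gives a convergent expansion with no arithmetic hypothesis. For irrational $a_-/a_+$ and real $b$ it converges in the whole Weyl chamber; for rational $a_-/a_+$ we obtain convergence only sufficiently far from the walls. Along the way we prove the meromorphy conjecture for all $N$ (Thm.~\ref{Thm:mer}). By specialisation, Thm.~\ref{Thm:BA} extends the theorem of \cite{Hal25} to all $b\in\Z a_++\Z a_-$ and removes both of its restrictions on the periods.

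Expansions of this shape have been anticipated. Bullimore, Kim and Koroteev \cite{BKK15} obtained the holomorphic block decomposition of the $T[U(N)]$ partition function by summing residues, at a physical level of rigour. Di Francesco et al.~\cite{DFKKSS24} carried out the residue computation for $N=2$, and the $BC_1$ counterpart is due to van de Bult, Rains and Stokman \cite{vdBRS07}. For $N=2$, Ruijsenaars found the elementary eigenfunctions at lattice couplings \cite{Rui99a,Rui11} and formal series interpolating them \cite{Rui01}. Expansions with a single series are known for Cherednik's basic hypergeometric function \cite{Sto14} and for the nonrelativistic limit of $J_N$ \cite{BCDK26}. Our proof involves no summation of residues. It rests on the fact that the two commuting families together have an $N!$-dimensional space of holomorphic joint eigenfunctions deep in the chamber.

Section 2 collects the known results that we use. Section 3 states the four theorems and then proves them.

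\section{Preliminaries}

\subsection{Joint eigenfunctions}
The periods range over $\cA=\{(a_+,a_-)\mid\re a_\pm>0\}$. With $\N=\{0,1,\ldots\}$, we put
\[
a=\frac{a_++a_-}2,\quad \alpha=\frac{2\pi}{a_+a_-},\quad \hat b=2a-b,\quad \cL=\Z a_++\Z a_-,\quad \cL_+=\N a_++\N a_-.
\]
For vectors we write $(x,y)=\sum_jx_jy_j$, $\langle x\rangle=\sum_jx_j$, $\|x\|=\max_j|x_j|$ and $(\sigma y)_j=y_{\sigma(j)}$. The vector $\rho^{(n)}\in\R^n$ has entries $(n+1-2j)/2$, and $\rho=\rho^{(N)}$.

The hyperbolic gamma function $G(z)=G(a_+,a_-;z)$ is meromorphic on $\cA\times\C$; see \cite{Rui97} and \cite[App.~A]{Rui99b}. It is scale invariant, its zeros are $ia+i\cL_+$, and
\be\label{G}
G(z)G(-z)=1,\qquad \frac{G(z+ia_\de/2)}{G(z-ia_\de/2)}=2\cosh(\pi z/a_{-\de}).
\ee
The even functions
\[
K(z)=\frac{G(z-ib/2)}{G(z+ib/2)},\qquad w(z)=\frac{G(z+ia)G(-z+ia)}{G(z+ia-ib)G(-z+ia-ib)}
\]
have their poles in $\pm i(\hat b/2+\cL_+)$ and $\pm i(b+\cL_+)$, respectively. The asymptotics of $G$ give
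\be\label{as}
K(z)\sim e^{\mp\alpha bz/2},\qquad w(z)\sim e^{\pm\alpha bz},\qquad \re z\to\pm\infty,
\ee
locally uniformly in $\im z$ and the parameters. For $a_\pm>0$, $0<b<2a$ and $|\im p|<b/2$, we have the Fourier transform \cite{Rui11}
\be\label{FT}
\frac{G(ib-ia)}{\sqrt{a_+a_-}}\int_\R e^{i\alpha pv}K(v)\,dv=\frac{G(p-ia+ib/2)}{G(p+ia-ib/2)}.
\ee

When unfolded, the recursive definition in \cite{HR14} reads
\begin{multline}\label{J}
J_N(b;x,y)=e^{i\alpha y_N\langle x\rangle}\int\prod_{n=1}^{N-1}\Bigg(\frac{dz^n}{n!}\,e^{i\alpha(y_n-y_{n+1})\langle z^n\rangle}\\
\cdot\prod_{1\leq j<k\leq n}w(z^n_j-z^n_k)\prod_{j=1}^{n+1}\prod_{k=1}^nK(z^{n+1}_j-z^n_k)\Bigg),
\end{multline}
where $z^n$ runs over $\R^n$ and $z^N=x$. We work with the scale invariant function
\be\label{Psi}
\Psi_N(b;x,y)=\left(\frac{G(ib-ia)}{\sqrt{a_+a_-}}\right)^{N(N-1)/2}J_N(b;x,y).
\ee
Two known properties are needed, both for $a_\pm>0$ and $y\in\R^N$. First, if $0<b<\min(a_+,a_-)$, then $F=\Psi_N$ is holomorphic for $\max|\im(x_j-x_k)|<\hat b$ and satisfies
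\be\label{eig}
A_{r,\de}F=e_r\big(e^{2\pi y_1/a_\de},\ldots,e^{2\pi y_N/a_\de}\big)F,\qquad r=1,\ldots,N,\quad\de=+,-,
\ee
with $e_r$ the elementary symmetric polynomials \cite[Props.~6.1, 6.2]{HR14}. Second, if $0<b<2a$ and $x\in\R^N$, then
\be\label{dual}
\Psi_N(b;x,y)=\Psi_N(\hat b;y,x)
\ee
by \cite[Thm.~5]{BDKK24a}. Hence $\Psi_N$ is symmetric in $y$ as well as in $x$.

\subsection{Harish-Chandra series}
Let $(u;q)_n=\prod_{l=0}^{n-1}(1-q^lu)$. The series of Noumi and Shiraishi \cite{NS12} is
\be\label{p}
p(X;Y|q,t)=\sum_\theta c_\theta\prod_{1\leq h<k\leq N}(X_k/X_h)^{\theta_{hk}},
\ee
where all $\theta_{hk}$ run over $\N$ and
\be\label{c}
c_\theta=\prod_{h<k}\left(\prod_{j=h+1}^{k}\frac{(q^{s}tY_j/Y_h;q)_{\theta_{hk}}}{(q^{s+1}Y_j/Y_h;q)_{\theta_{hk}}}\prod_{j=h}^{k-1}\frac{(q^{s-\theta_{jk}+1}t^{-1}Y_j/Y_h;q)_{\theta_{hk}}}{(q^{s-\theta_{jk}}Y_j/Y_h;q)_{\theta_{hk}}}\right),
\ee
with $s=\sum_{n>k}(\theta_{hn}-\theta_{jn})$. It is a power series in $Z_j=X_{j+1}/X_j$ with constant term $1$. We write $p_n$ for its part of degree $n$, which collects the $\theta$ with $\sum(k-h)\theta_{hk}=n$. From \eqref{c} one reads off
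\be\label{inv}
p(X;Y|q,t)=p(X;Y^{-1}|q^{-1},t^{-1}).
\ee
We set
\[
p_\de(x,y)=p\big(e^{2\pi x/a_\de};e^{2\pi y/a_\de}|q_\de,t_\de\big),\qquad \chi(x,y)=e^{i\alpha(x,y)-\alpha b(\rho,x)},
\]
and define $p_{\de,n}$ likewise. The following facts are Thms.~1.1, 1.3 and 1.6 of \cite{NS12}.

\begin{itemize}
\item[(NS1)] For fixed $\de$, the series $\chi p_\de$ is a formal solution of the $N$ equations \eqref{eig}. For generic parameters, $p_\de$ is the only power series with constant term $1$ having this property.
\item[(NS2)] For $0<|q|<1$ and $t\neq0$, the product
\be\label{F}
p(X;Y|q,t)\prod_{j<k}(qt^{-1}X_k/X_j;q)_\infty(qY_k/Y_j;q)_\infty
\ee
is entire in the variables $X_{j+1}/X_j$, $Y_{j+1}/Y_j$, and is invariant under $t\to q/t$.
\end{itemize}
The equations in (NS1) are rational identities between the $c_\theta$. They thus hold whenever the denominators in \eqref{c} are non-zero.

\subsection{Baker--Akhiezer functions}
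Let $s_\de(z)=2\sinh(\pi z/a_\de)$. For $l\in\N$ we define
\begin{multline}\label{psi}
\psi_\de(l;x,y)=e^{i\alpha(x,y)+2\pi l(\rho,x)/a_\de}\prod_{j<k}\prod_{n=1}^ls_\de(y_k-y_j-ina_{-\de})\\
\cdot p\big(e^{2\pi x/a_\de};e^{2\pi y/a_\de}|q_\de,q_\de^{-l}\big).
\end{multline}
By the uniqueness in (NS1), this is the self-dual BA-function of \cite{ES98,Cha02}; see \cite{LS08,MMP25} for this identification. In the notation of \cite{Hal25} it equals $\psi_N(e^{-i\pi a_{-\de}/a_\de},l;ix/a_{-\de},iy/a_{-\de})$.

The only $Y$-independent factors in \eqref{c} are those with $j=h$, and they equal
\be\label{diag}
(q/t)^{\theta_{hk}}\frac{(t;q)_{\theta_{hk}}}{(q;q)_{\theta_{hk}}}.
\ee
For $t=q^{-l}$ this vanishes if $\theta_{hk}>l$. Otherwise it is a $q$-binomial coefficient, up to a sign and a power of $q$. So \eqref{psi} is a finite sum, and it defines $\psi_\de$ also when $q_\de$ is a root of unity.

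\section{Expansion and specialisations}
Let $E(z)$ be the canonical product of genus two with zeros $ia+ika_++ila_-$, $k,l\in\N$. It is scale invariant and holomorphic on $\cA\times\C$. Our first result gives a meaning to $\Psi_N$ for all values of its arguments.

\begin{theorem}\label{Thm:mer}
The function
\[
P_N=\Psi_N(b;x,y)\prod_{j\neq k}E(x_j-x_k+ib-ia)E(y_j-y_k+ia-ib)
\]
extends holomorphically to all $(a_+,a_-)\in\cA$, $b\in\C$ and $x,y\in\C^N$.
\end{theorem}

The coefficients in the expansion are given by the $c$-function
\[
\cC(y)=\prod_{j<k}\frac{G(y_j-y_k-ia+ib)}{G(y_j-y_k+ia)}.
\]
For $a_\pm>0$, we call $y$ \emph{regular} if $\re y_j\neq\re y_k$ and $y_j-y_k\notin i(b+\cL_+)$ for all $j\neq k$. If in addition $a_-/a_+\notin\Q$, we put
\[
d=\max_{\de=+,-}\ \limsup_{l\to\infty}\frac{a_\de}{2\pi l}\log\frac1{|1-q_\de^l|}\in[0,\infty].
\]
Note that $d=0$ unless $a_-/a_+$ is a Liouville number. Finally, let
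\[
\xi(x)=\min_j\re(x_j-x_{j+1}).
\]

\begin{theorem}\label{Thm:exp}
Let $b\in\C$. The expansion
\be\label{exp}
\Psi_N(b;x,y)=\sum_{\sigma\in S_N}\cC(\sigma y)\,\chi(x,\sigma y)\,p_+(x,\sigma y)\,p_-(x,\sigma y)
\ee
holds in each of the following cases.
\begin{itemize}
\item[(i)] If $(a_+,a_-)\in\cA$ and $a_-/a_+\notin\R$, it is an identity of meromorphic functions on $\C^N\times\C^N$.
\item[(ii)] If $a_\pm>0$ and $a_-/a_+\notin\Q$, it holds for regular $y$ and $\xi(x)>|\im b|+d$, and all series converge absolutely there.
\end{itemize}
\end{theorem}

The number $d$ in (ii) cannot be lowered; see Section~\ref{Sec:conv}. To get past it, we multiply out the two series and put
\[
\Psi^{m,n}=\sum_{\sigma\in S_N}\cC(\sigma y)\,\chi(x,\sigma y)\,p_{+,m}(x,\sigma y)\,p_{-,n}(x,\sigma y).
\]

\begin{theorem}\label{Thm:sum}
Let $a_\pm>0$ and $\tau_0=a_-/a_+$. There are positive rationals $\tau_\nu\to\tau_0$, depending only on $\tau_0$ and equal to $\tau_0$ if $\tau_0\in\Q$, such that for all $b\in\C$ and regular $y$,
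\be\label{sum}
\Psi_N(b;x,y)=\lim_{\nu\to\infty}\ \sum_{\substack{m,n\in\N\\ m\tau_\nu+n\leq\nu}}\Psi^{m,n},
\ee
with an error exponentially small in $\nu$, for the following $x$. If $\tau_0\notin\Q$, then \eqref{sum} holds whenever $\xi(x)>|\im b|$. If $\tau_0\in\Q$, then each finite sum has a removable singularity as a function of $a_-$, and \eqref{sum} holds for $\xi(x)$ sufficiently large.
\end{theorem}

To state the BA-specialisations, we need the products
\[
\De_\de(m;x)=\prod_{j<k}\ \prod_{n\in\Z,\ |n|<m}s_\de(x_j-x_k+ina_{-\de}),\qquad m\in\Z,
\]
which equal $1$ for $m\leq0$.

\begin{theorem}\label{Thm:BA}
Let $(a_+,a_-)\in\cA$ and $b=m_+a_-+m_-a_+$ with $m_\pm\in\Z$. Put $l_\de=\max(m_\de-1,-m_\de)$ and $\varepsilon=(-1)^{m_+m_-}i^{m_++m_-}$. Then
\be\label{BA}
\Psi_N(b;x,y)=\varepsilon^{\frac{N(N-1)}2}\sum_{\sigma\in S_N}e^{-i\alpha(x,\sigma y)}\prod_{\de=+,-}\frac{\psi_\de(l_\de;x,\sigma y)}{\De_\de(m_\de;x)\De_\de(1-m_\de;-\sigma y)}.
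\ee
\end{theorem}

For $a_+=1$, $m_+=0$ and $m_-=m\geq1$, this becomes
\[
\Psi_N(m;x,y)=\frac{i^{mN(N-1)/2}\sum_\sigma(-)^\sigma\psi_N(e^{-i\pi/a_-},m-1;ix,i\sigma y)}{\De_-(m;x)\prod_{j<k}2\sinh(\pi(y_k-y_j))}.
\]
Since $\psi_N$ is invariant under simultaneous permutations of its two arguments \cite{Cha02}, this is Thm.~3.1 of \cite{Hal25}, now for every $a_->0$. (The normalisation there has the exponent $N-1$ in \eqref{Psi}. The denominator printed there differs from ours by a sign $(-1)^{N(N-1)/2}$ and in the scale of $y$. Our form agrees with the value $\Psi_2(1;0,0)=1/2\pi$ computed from \eqref{J}.)

The proofs are arranged as follows. In Sections~\ref{Sec:int}--\ref{Sec:space} we prove \eqref{exp} deep in the chamber, for restricted parameters. In Section~\ref{Sec:mer} we use it to locate the poles of $\Psi_N$ for non-real $a_-/a_+$, and pass to real ratios by a lemma of Hartogs type. The last two subsections treat Thms.~\ref{Thm:sum} and \ref{Thm:BA}.

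\subsection{The integral deep in the chamber}\label{Sec:int}
Let $\cP$ be the convex domain of all $(a_+,a_-,b)$ for which $a_+$, $a_-$, $b$ and $\hat b$ lie in the open sector $|\arg z|<\pi/8$. On $\cP$ we have $\kappa\equiv\re(\alpha b)>0$. With $\eta_{jk}=\re(i\alpha(y_j-y_k))$, we introduce the connected open sets
\begin{align*}
\cY&=\{(a_+,a_-,b,y)\in\cP\times\C^N\mid N^2|\eta_{jk}|<\kappa\text{ for all }j,k\},\\
\Omega&=\{x\in\C^N\mid |\im(x_j-x_{j+1})|<\re(x_j-x_{j+1})\text{ for all }j\},
\end{align*}
and $\Omega_R=R\rho+\Omega$. As $R\to\infty$, the variables $e^{2\pi(x_{j+1}-x_j)/a_\de}$ tend to $0$ uniformly on $\Omega_R$. Moreover, any fixed translate of $\Omega_{R'}$ lies in $\Omega_R$ once $R'$ is large.

\begin{proposition}\label{Prop:cont}
The function $\Psi_N$ is holomorphic near $\cY\times\R^N$. For real $x$ it is bounded by $Ce^{C\|x\|}$, with $C$ locally uniform on $\cY$. It continues from $\cY\times(\Omega\cap\R^N)$ to $\cY\times\Omega$, and satisfies \eqref{eig} on $\Omega_R$ for large $R$. The symmetries in $x$ and $y$ hold near $\cY\times\R^N$, and \eqref{dual} holds on $\cP$ for $x,y$ near $0$.
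\end{proposition}

\begin{proof}
Write $V(z)=\sum_{j<k}|z_j-z_k|$ and $v^+=\max(v,0)$. Take real rows $z^n$ with decreasing entries, and let $\mu(s)=\#\{j\mid z^{n+1}_j>s\}-\#\{k\mid z^n_k>s\}$. Counting the pairs of points separated by $s$ gives
\begin{multline}\label{E}
\cE_n\equiv\sum_{j,k}|z^{n+1}_j-z^n_k|-V(z^{n+1})-V(z^n)=\int_\R\mu(s)(\mu(s)-1)\,ds\\
\geq2\sum_{k=1}^n\big((z^n_k-z^{n+1}_k)^++(z^{n+1}_{k+1}-z^n_k)^+\big).
\end{multline}
The last step uses $\mu(\mu-1)\geq2(-\mu)^++2(\mu-1)^+$ for $\mu\in\Z$. With $\cE=\sum_n\cE_n$, it follows that $\|z^n\|\leq\|x\|+\cE/2$.

By \eqref{as}, the product of all factors $K$ and $w$ in \eqref{J} is bounded by
\be\label{bd}
C\exp\big(-\kappa V(x)/2-\kappa\cE/2\big).
\ee
On $\cY$ we have $\sum_nn|\eta_{n,n+1}|<\kappa/2$, so the plane waves are bounded by $e^{C\|x\|+\kappa\cE/4}$. The integrand is therefore at most $C\exp(C\|x\|-\kappa\max_n\|z^n\|/2)$. This proves convergence and the growth bound. The same estimate applies to complex variables with bounded imaginary parts, as long as the arguments of $K$ and $w$ stay away from the poles.

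Now let $\phi:\R\to\R$ be piecewise linear and compactly supported, with $|\phi'|\leq1$. Integrate every variable over $\Gamma_\phi=\{s+i\phi(s)\mid s\in\R\}$. Differences of points of $\Gamma_\phi$ lie in the set $|\im z|\leq|\re z|$. Locally uniformly on $\cP$, this set has a distance greater than some $3\eps>0$ from the poles of $K$ and $w$. The integral is thus holomorphic when all $x_j$ are within $\eps$ of $\Gamma_\phi$. By Cauchy's theorem, applied to one variable at a time, it does not change when $\phi$ is altered by less than $\eps$.

The choice $\phi=0$ gives holomorphy near $\cY\times\R^N$. The coordinates of any $x\in\Omega$ lie on some $\Gamma_\phi$, which can be chosen to vary continuously with $x$. The admissible $\phi$ for a given $x$ form a convex set, so they all give the same value. This defines the continuation to $\cY\times\Omega$. The remaining claims follow from the case of real parameters by the identity theorem.
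\end{proof}

Next we compute the leading coefficient by dominated convergence, as in Harish-Chandra's classical evaluation of the $c$-function.

\begin{proposition}\label{Prop:lim}
Let $(a_+,a_-,b,y)\in\cY$ with $\eta_{jk}>0$ for all $j<k$. Then $\Psi_N(b;x,y)/\chi(x,y)\to\cC(y)$ when $x$ is real and $\xi(x)\to\infty$.
\end{proposition}

\begin{proof}
Restrict \eqref{J} to decreasing rows, which removes the factors $1/n!$. Take $v^n_k=z^n_k-z^{n+1}_k$, $1\leq k\leq n<N$, as new variables. The plane waves become
\[
e^{i\alpha(x,y)}\prod_{k\leq n}e^{i\alpha(y_k-y_{n+1})v^n_k}.
\]
Since $V(x)=2(\rho,x)$, \eqref{E} and \eqref{bd} show that the integrand divided by $\chi$ is bounded by $C\prod\exp(\eta_{k,n+1}v^n_k-\kappa(v^n_k)^+)$. This is integrable and independent of $x$.

For fixed $v$ and large $\xi(x)$ all rows are decreasing, and \eqref{as} gives
\[
\prod_{j<k}w(z^n_j-z^n_k)\prod_{j\neq k}K(z^{n+1}_j-z^n_k)\sim e^{\alpha b\left((\rho^{(n)},z^n)-(\rho^{(n+1)},z^{n+1})-\langle v^n\rangle/2\right)}.
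\]
The product over $n$ telescopes. Hence
\[
\frac{J_N}\chi\to\prod_{k\leq n}\int_\R K(v)e^{i\alpha v(y_k-y_{n+1}+ib/2)}\,dv.
\]
Formula \eqref{FT} extends analytically to $\cP$ and $|\im(\alpha p)|<\kappa/2$, and yields the claim.
\end{proof}

\subsection{Convergence of the series}\label{Sec:conv}
In one variable, the arguments for $|q|=1$ below go back to Hardy and Littlewood; see \cite{DLPS91,Osh15}. We need a version that is uniform in $q$.

\begin{lemma}\label{Lem:est}
Fix $q_0,t_0\in\C^\times$ and $Y^0\in(\C^\times)^N$.
\begin{itemize}
\item[(a)] Suppose $|q_0|\neq1$ and $Y^0_j/Y^0_k\notin q_0^\Z$ for $j\neq k$. Then there is a $\Lambda$ such that $|p_n|\leq(\Lambda\|Z\|)^n$ for all $n$ and all $(q,t,Y)$ near $(q_0,t_0,Y^0)$.
\item[(b)] Suppose $|q_0|=1$ and the $|Y^0_j|$ are distinct. Then there are $\Lambda,C,\eps>0$ such that
\be\label{est}
|p_n|\leq C\left(\frac{\Lambda\|Z\|}\varrho\right)^n\exp\left(N^2\sum_{l=1}^n\frac{\varrho^l}{|1-q^l|}\right)
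\ee
whenever $0<\varrho<1$, $(q,t,Y)$ is within $\eps$ of $(q_0,t_0,Y^0)$, and $n\big|\log|q|\big|\leq\eps$. If $q_0$ is not a root of unity, any $\Lambda>\max(|t_0|,|t_0|^{-1})$ can be used.
\end{itemize}
\end{lemma}

\begin{proof}
The number of $\theta$ of degree $n$ grows polynomially, so it suffices to bound $c_\theta$. This is a product of $2n$ ratios $(1-(t/q)^{\pm1}v)/(1-v)$, where $v=q^lY_j/Y_h$, and $l\neq0$ if $j=h$. In case (a) all such $v$ stay away from $1$, so the ratios are bounded.

In case (b), write the factors with $j=h$ as in \eqref{diag}. Euler's formal identity $\sum_mz^m/(q;q)_m=\exp\sum_{l\geq1}z^l/(l(1-q^l))$ implies
\[
\frac1{|(q;q)_m|}\leq\varrho^{-m}\exp\sum_{l=1}^m\frac{\varrho^l}{|1-q^l|}.
\]
This accounts for the $\varrho$-dependent part of \eqref{est}. All powers of $q$ that occur have modulus $e^{O(\eps)}$. For small $\eps$, the remaining linear factors are therefore bounded above, and those in the denominator are bounded away from $0$. So \eqref{est} holds for some $\Lambda$.

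Suppose $q_0$ is not a root of unity, and let $\eps'>0$. For large $B$, the mean of $f(v)=\max(\log|1-v|,-B)$ over each circle $|v|={\rm const}$ is within $\eps'$ of $\log^+|v|$. By Weyl's equidistribution theorem, there is an $L$ such that $L^{-1}\sum_{l=0}^{L-1}f(q_0^lv)$ is within $\eps'$ of this mean, uniformly for $v$ in a given compact annulus. The same holds with $2\eps'$ for $q$ near $q_0$. Cutting a product into blocks of length $L$, we find for small $\eps$ that each remaining symbol satisfies
\be\label{blk}
\log|(q^lu;q)_m|\leq m\big(\log^+|u_0|+O(\eps')\big)+O(1).
\ee
Here $u$ is one of $t$, $Y_j/Y_h$, $t^{\pm1}Y_j/Y_h$, and $u_0$ is its value at the base point. If $|u_0|\neq1$, as is the case in the denominators, the truncation in $f$ is inactive and the matching lower bound holds too.

Up to these errors, each ratio in the first product over $j$ in \eqref{c} is at most $\max(1,|t_0|)^{\theta_{hk}}$. Each ratio in the second, with $(q;q)_{\theta_{hk}}$ removed when $j=h$, is at most $\max(1,|t_0|^{-1})^{\theta_{hk}}$. Both products have $k-h$ factors, and the last claim follows.
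\end{proof}

Let $a_\pm>0$ with irrational ratio. We apply (b) with $q=q_0=q_\de$ and $\varrho<e^{-2\pi d/a_\de}$, so that the sum in \eqref{est} is bounded. It follows that $p_\de$ converges absolutely and locally uniformly in $(b,x,y)$ when $\xi(x)>|\im b|+d$ and the $\re y_j$ are distinct.

This range is sharp for almost all real $b$. Indeed, the coefficient of $Z_j^n$ in \eqref{p} is
\[
(q/t)^n\frac{(t;q)_n(tY_{j+1}/Y_j;q)_n}{(q;q)_n(qY_{j+1}/Y_j;q)_n}.
\]
By Birkhoff's ergodic theorem, $|(t;q)_n|=e^{o(n)}$ for almost all $t$ on the unit circle. By \eqref{blk}, the $Y$-dependent ratio has modulus $e^{o(n)}$, and likewise $|(q;q)_{n-1}|\leq e^{o(n)}$. The coefficient thus has modulus at least $e^{o(n)}/|1-q^n|$. Hence one of $p_\pm$ has unbounded terms if $\xi(x)<d$.

\subsection{The joint eigenspace}\label{Sec:space}
The first half of the next proof reduces one Macdonald system to a first order system of rank $N!$. Such reductions are familiar from the quantum KZ approach \cite{vMS10}.

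\begin{proposition}\label{Prop:space}
Let $(a_+,a_-,b)\in\cP$ with $a_-/a_+\notin\Q$. Assume that $y_j-y_k\notin i\cL$ for $j\neq k$, and that all series $p_\pm(x,\sigma y)$ converge near $Z=0$. If $F$ is holomorphic and satisfies \eqref{eig} on $\Omega_R$ for large $R$, then there are constants $\gamma_\sigma$ such that
\[
F(x)=\sum_{\sigma\in S_N}\gamma_\sigma\,\chi(x,\sigma y)p_+(x,\sigma y)p_-(x,\sigma y)
\]
on $\Omega_R$ for large $R$. If $F$ is holomorphic in $y$ and the hypotheses hold locally uniformly, the $\gamma_\sigma$ are holomorphic in $y$.
\end{proposition}

\begin{proof}
We increase $R$ finitely many times without comment. First fix $\de$, drop it from the notation, and assume only the $N$ equations for this $\de$. Let $\cO$ be the local ring of convergent power series in $Z$, and let $\cM=\{\lambda\in\N^N\mid\lambda_j\leq N-j\}$. The $N!$ monomials with exponents in $\cM$ form Artin's basis of the polynomial ring over the symmetric polynomials.

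The coefficients of $A_r$ lie in $\cO$, and at $Z=0$ the operator reduces to $e_r(t^{\rho_1}T_1,\ldots,t^{\rho_N}T_N)$, where $t^{\rho_j}=e^{-2\pi ib\rho_j/a_\de}$. By Nakayama's lemma, the module $\bigoplus_{\mu\in\N^N,\,\langle\mu\rangle=n}\cO T^\mu$ is therefore generated by the $T^\lambda$ with $\lambda\in\cM$, $\langle\lambda\rangle=n$, together with the $T^\mu A_r$ with $\langle\mu\rangle=n-r$. On solutions, $T^\mu A_r$ acts as a constant multiple of $T^\mu$. Induction on $n$ now gives matrices $M_j$ over $\cO$ such that, for every solution $F$, the vector $\vec F=(T^\lambda F)_{\lambda\in\cM}$ satisfies $T_j\vec F=M_j\vec F$.

Write $\chi_\sigma=\chi(\cdot,\sigma y)$, so that $T_j\chi_\sigma=t^{-\rho_j}Y_{\sigma(j)}\chi_\sigma$. Consider the matrix over $\cO$ with entries
\[
U_{\lambda\sigma}=\chi_\sigma^{-1}T^\lambda\big(\chi_\sigma\,p_\de(\cdot,\sigma y)\big).
\]
At $Z=0$ they equal $t^{-(\rho,\lambda)}(\sigma Y)^\lambda$. The orbit of $Y$ has $N!$ points and Artin's monomials span the functions on it, so $U$ is invertible over $\cO$. By (NS1) we have $(T_jU)D_j=M_jU$, where $D_j={\rm diag}(t^{-\rho_j}Y_{\sigma(j)})_\sigma$. Hence $U^{-1}\vec F$ is multiplied by $D_j$ under $T_j$. Denoting its components by $Q_{\sigma,\de}F$, we have shown that
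\be\label{proj}
F=\sum_\sigma p_\de(\cdot,\sigma y)\,Q_{\sigma,\de}F,\qquad T_{j,\de}\frac{Q_{\sigma,\de}F}{\chi_\sigma}=\frac{Q_{\sigma,\de}F}{\chi_\sigma}.
\ee

The difference operator $Q_{\sigma,\de}$ has $ia_\de$-periodic coefficients and shifts by multiples of $ia_{-\de}$. It thus commutes with all $A_{r,-\de}$ and $T_{j,-\de}$. If $F$ solves all $2N$ equations, we can therefore apply \eqref{proj} twice and get
\[
F=\sum_{\sigma,\sigma'}\chi_\sigma\,p_+(\cdot,\sigma y)\,p_-(\cdot,\sigma'y)\,H_{\sigma\sigma'},\qquad H_{\sigma\sigma'}=\chi_\sigma^{-1}Q_{\sigma',-}Q_{\sigma,+}F.
\]
Here $H_{\sigma\sigma'}$ is holomorphic and $ia_-$-periodic in each $x_j$. Under $x_j\to x_j-ia_+$ it is multiplied by $e^{2\pi(y_{\sigma'(j)}-y_{\sigma(j)})/a_-}$.

The domain $\Omega_R$ contains arbitrarily large polydiscs, so we may expand $H_{\sigma\sigma'}$ in a Fourier series in $x_j$. The mode $e^{2\pi nx_j/a_-}$ can occur only if
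\[
y_{\sigma'(j)}-y_{\sigma(j)}+ina_+\in ia_-\Z.
\]
By our assumptions this forces $\sigma'(j)=\sigma(j)$ and $n=0$. So $H_{\sigma\sigma'}$ vanishes for $\sigma\neq\sigma'$, and $\gamma_\sigma=H_{\sigma\sigma}$ is constant. Holomorphy in $y$ is clear from the formula for $H_{\sigma\sigma}$.
\end{proof}

\begin{proposition}\label{Prop:loc}
Let $(a_+,a_-,b)\in\cP$. Assume that either $a_-/a_+\notin\R$, or $a_\pm>0$ have irrational ratio and $d<\infty$. Let $y^0\in\alpha^{-1}\R^N$ with $y^0_j-y^0_k\notin i\cL$ for $j\neq k$. Then \eqref{exp} holds for $y$ near $y^0$ and $x\in\Omega_R$ with $R$ large.
\end{proposition}

\begin{proof}
By Prop.~\ref{Prop:cont} and Lemma~\ref{Lem:est}, Prop.~\ref{Prop:space} applies to $F=\Psi_N$ for $y$ in a small ball around $y^0$. Fix $\sigma$. All $\eta_{jk}$ vanish at $y^0$, so $\sigma y$ satisfies the hypothesis of Prop.~\ref{Prop:lim} for $y$ in a non-empty open part of the ball. For such $y$ and $\sigma'\neq\sigma$, we have $\chi(R\rho,\sigma'y)/\chi(R\rho,\sigma y)\to0$ as $R\to\infty$. Since $\Psi_N$ is symmetric in $y$, Prop.~\ref{Prop:lim} gives $\gamma_\sigma(y)=\cC(\sigma y)$. By holomorphy this holds on the whole ball.
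\end{proof}

\subsection{Meromorphic continuation}\label{Sec:mer}
We recall a standard form of Hartogs' lemma.

\begin{lemma}\label{Lem:H}
Let $D\subset\C^m$ be a domain and let $f(u,z)$ be holomorphic near $D\times\{z^0\}$. If $f(u,\cdot)$ extends to an entire function for all $u$ in a set of positive measure, then $f$ extends holomorphically to $D\times\C^n$.
\end{lemma}

\begin{proof}
Write $f=\sum_\mu f_\mu(u)(z-z^0)^\mu$. The subharmonic functions $\langle\mu\rangle^{-1}\log|f_\mu|$ are locally uniformly bounded above. As $\langle\mu\rangle\to\infty$, they tend to $-\infty$ on a set of positive measure, so no subsequence converges in $L^1_{\rm loc}$. By \cite[Thm.~4.1.9]{Hor83}, they tend to $-\infty$ uniformly on compact sets.
\end{proof}

\begin{proof}[Proof of Thms.~\ref{Thm:mer} and \ref{Thm:exp}]
Let $\cA'\subset\cA$ be one of the two domains on which $\im(a_-/a_+)$ has a fixed sign. On $\cA'$, one of $|q_\pm|$ is less than $1$ and the other is greater than $1$. By symmetry we may suppose $|q_+|<1<|q_-|$. Let $\Sigma$ denote the right-hand side of \eqref{exp}.

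\emph{Step 1: the poles of $\Sigma$.} By (NS2), Lemma~\ref{Lem:est}(a) and Lemma~\ref{Lem:H}, the function \eqref{F} is jointly holomorphic in all its variables, including $q$ and $t$. We apply this to $p_+$ directly and to $p_-$ through \eqref{inv}. It follows that $\Sigma$ is meromorphic on $\cA'\times\C^{2N+1}$. Its poles lie on a locally finite family of hyperplanes
\be\label{hyp}
x_j-x_k=\ell(a_+,a_-,b)\quad\text{or}\quad y_j-y_k=\ell(a_+,a_-,b),\qquad\ell\text{ linear}.
\ee
More precisely, put
\[
\Pi_\de=\{i(n_+a_++n_-a_--b)\mid n_\pm\in\Z,\ n_{-\de}\geq1\}.
\]
In the variable $x_k-x_j$, $j<k$, the function $p_+$ has at most simple poles on $\Pi_+$, and $p_-$ has at most simple poles on $-\Pi_-$.

\emph{Step 2: parameters in $\cP$.} Fix $(a_+,a_-,b)\in\cP$ with periods in $\cA'$. By Prop.~\ref{Prop:loc}, $\Sigma$ is the meromorphic continuation of $\Psi_N$ in $(x,y)$. It is therefore symmetric in $x$ and satisfies \eqref{dual}.

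Suppose $2b\notin\cL$. Then $\Pi_+\cup\Pi_-$ is disjoint from its negative, so the poles in $x_k-x_j$ are simple. By the symmetry $x_j\leftrightarrow x_k$, they lie in
\[
(\Pi_+\cup-\Pi_-)\cap(-\Pi_+\cup\Pi_-)=\pm(\Pi_+\cap\Pi_-)=\pm i(\hat b+\cL_+).
\]
By \eqref{dual}, the poles in $y_k-y_j$ are simple and lie in $\pm i(b+\cL_+)$. All of these are cancelled by the $E$-factors, so $P_N$ is entire in $(x,y)$. By Prop.~\ref{Prop:cont}, $P_N$ is also holomorphic near $\cP\times\{(0,0)\}$. Lemma~\ref{Lem:H} now shows that it is holomorphic on $\cP\times\C^{2N}$.

\emph{Step 3: all parameters.} Consider the product of $\Sigma$ and the $E$-factors on $\cA'\times\C^{2N+1}$. Its polar set is a union of some of the connected hypersurfaces \eqref{hyp}. Each of these meets the region $(a_+,a_-,b)\in\cP$, where the product equals $P_N$ and is holomorphic. So the polar set is empty. This continues $P_N$ to $\cA'\times\C^{2N+1}$ and proves Thm.~\ref{Thm:exp}(i).

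Next we apply Lemma~\ref{Lem:H} with $u=(a_+,a_-)$, $|\arg a_\pm|<\pi/8$, and $z=(b-a,x,y)$, $z^0=0$. It shows that $P_N$ is holomorphic for all these periods and all $(b,x,y)$. Scale invariance covers the rest of $\cA$, and Thm.~\ref{Thm:mer} is proved.

\emph{Step 4: positive periods.} Let $a_\pm>0$ have irrational ratio and $d<\infty$. The set of $(b,x,y)$ with $\xi(x)>|\im b|+d$ and a fixed strict ordering of the $\re y_j$ is convex. Both sides of \eqref{exp} are meromorphic on it, and holomorphic where $y$ is regular. By Prop.~\ref{Prop:loc} they agree for $b$ near $a$. This proves Thm.~\ref{Thm:exp}(ii).
\end{proof}

\subsection{Arbitrary positive periods}
By scaling we take $a_+=1$, and we regard $a_-=\tau$ as a complex variable. Thus $q_+=e^{-2\pi i\tau}$ and $q_-=e^{-2\pi i/\tau}$. Thm.~\ref{Thm:exp}(ii) controls the remainder of the expansion for most real $\tau$. We transfer this control to all $\tau$ by the following two-constants inequality.

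\begin{lemma}\label{Lem:T}
There is a $c>0$ such that every $u\leq0$ that is subharmonic on the closed unit disc satisfies
\[
\sup_{|\zeta|\leq1/2}u(\zeta)\leq c\int_{-1/2}^{1/2}u(s)\,ds.
\]
\end{lemma}

\begin{proof}
Poisson's inequality for the upper half-disc gives a bound of this form on the arc $|\zeta|=3/4$, $\pi/4\leq\arg\zeta\leq3\pi/4$. Poisson's inequality for the disc $|\zeta|\leq3/4$ then gives the claim.
\end{proof}

\begin{lemma}\label{Lem:canc}
Let $\tau_1>0$ be rational, let $v\geq0$, and let $y$ be regular at $\tau=\tau_1$. Then $\sum_{m\tau_1+n=v}\Psi^{m,n}$ has no pole at $\tau=\tau_1$.
\end{lemma}

\begin{proof}
The Laurent coefficients at $\tau_1$ are holomorphic in $(b,x,y)$ for regular $y$. We may therefore assume that $0<b<1$ and that $x,y$ are real. Choose a small closed disc $D$ centred at $\tau_1$ on which $(1,\tau,b,y)\in\cY$ and all $\cC(\sigma y)$ are holomorphic. For $M>0$ put $S=\sum_{m\tau_1+n\leq M}\Psi^{m,n}$. Let $g(\tau)$ be a non-zero polynomial, independent of $x$, that clears the poles in $D$ of all these terms. The functions
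\[
u_R(\tau)=R^{-1}\log\big|g(\tau)\,(\Psi_N-S)(x+R\rho)\big|
\]
are subharmonic on $D$. By the growth bound in Prop.~\ref{Prop:cont}, there is a $B$ independent of $M$ such that $u_R\leq B$ for all sufficiently large $R$.

The shift $x\to x+R\rho$ multiplies $p_{+,m}p_{-,n}$ by $e^{-2\pi R(m\tau+n)/\tau}$. For almost every real $\tau\in D$ we have $d=0$, so Thm.~\ref{Thm:exp}(ii) gives $\limsup_Ru_R(\tau)\leq B-c_1M$. Lemma~\ref{Lem:T} and Fatou's lemma then give $u_R\leq B+1-c_2M$ for large $R$, on the concentric disc of half the radius. Here $c_1,c_2>0$ do not depend on $M$.

We integrate over a small circle around $\tau_1$ with no other zero of $g$ on or inside it. As $\Psi_N$ is holomorphic in $\tau$, we get for each $l\in\N$
\be\label{res}
\oint(\tau-\tau_1)^lS(x+R\rho)\,d\tau=O\big(e^{(B+1-c_2M)R}\big).
\ee
The terms with $m\tau_1+n=v$ contribute $e^{-2\pi R(v+b(\rho,\rho))/\tau_1}f_v(R)$ to the left-hand side. Here $f_v$ is independent of $M$, and is a finite sum of polynomials in $R$ times exponentials $e^{i\lambda R}$ with $\lambda$ real. Such a function tends to $0$ as $R\to\infty$ only if it vanishes identically. If some $f_v$ were non-zero, the smallest such $v$ would contradict \eqref{res} for large $M$. So all $f_v$ vanish, and setting $R=0$ proves the lemma.
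\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:sum}]
Let $L$ be a large integer. For large $\nu$, Dirichlet's theorem gives a reduced fraction $\tau_\nu=k'/k$ with
\[
k\leq L\nu,\qquad|\tau_0-\tau_\nu|\leq r/2,\qquad r\equiv\frac2{kL\nu}.
\]
If $\tau_0$ is rational we take $\tau_\nu=\tau_0$; otherwise $k\to\infty$. Let $D_\nu$ be the disc $|\tau-\tau_\nu|\leq r$. Let $S_\nu(\tau)$ be the sum in \eqref{sum}, with its index set kept fixed as $\tau$ varies. Its indices satisfy $m,n\leq B\nu$, where $B=1+2/\tau_0$.

If $L$ is large enough in terms of $\tau_0$, the following hold for some $c>0$ independent of $\nu$.
\begin{itemize}
\item[(1)] For $1\leq l\leq B\nu$, the functions $1-q_\pm^l$ have no zeros in $D_\nu\setminus\{\tau_\nu\}$, and $|1-q_\pm^l|\geq c/\nu$ on $\partial D_\nu$.
\item[(2)] On a set $I_\nu\subset[\tau_\nu-r/2,\tau_\nu+r/2]$ of measure at least $r/2$, we have $|1-q_\pm^l|\geq c/(l^2\nu)$ for all $l\geq1$.
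\end{itemize}
We prove these for $q_+$ by bounding ${\rm dist}(l\tau,\Z)$ from below. The argument for $q_-$ differs only in the constants, since $k'\asymp k$ and $|1/\tau-k/k'|\asymp|\tau-\tau_\nu|$.

In (1) we have $l|\tau-\tau_\nu|\leq1/(2k)$. The distance is thus at least $1/(2k)$ if $k\nmid l$. If $k\mid l$ it equals $l|\tau-\tau_\nu|$, which is at least $2/(L\nu)$ on $\partial D_\nu$. In (2), the distance is at least $1/(2k)$ on the whole interval if $l<k/2$. If $l\geq k/2$, then $l\tau$ runs over an interval of length at least $1/(L\nu)$. The proportion of $\tau$ with distance less than $c/(l^2\nu)$ is then $O(cL/l^2)$. Summing over $l$ and taking $c$ small gives (2).

We now use \eqref{est} with base point $\tau_0$, for degrees up to $B\nu$ on $\partial D_\nu$ and for all degrees on $I_\nu$. This is allowed because $|q_\pm|=1$ on $I_\nu$, while $B\nu\big|\log|q_\pm|\big|=O(1/(kL))$ on $D_\nu$. The latter quantity tends to $0$ if $\tau_0\notin\Q$. If $\tau_0\in\Q$ we make it small by enlarging $L$, which does not affect $\tau_\nu$. For the same reason, the $Y$-dependent denominators in $S_\nu$ do not vanish on $D_\nu$. By (1) and Lemma~\ref{Lem:canc}, $S_\nu$ is therefore holomorphic on $D_\nu$. If $\xi(x)>|\im b|$, then $\Psi_N$ is holomorphic in a fixed neighbourhood of $\tau_0$ by Thm.~\ref{Thm:mer}.

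Suppose $\tau_0\notin\Q$ and $\xi(x)>|\im b|$. For each $\de$ we can choose $\Lambda$ and $\varrho$ so that $\Lambda\|Z\|/\varrho\leq e^{-\beta}$ near $\tau_0$, with $\beta>0$. By (1) and (2), the $l$-th term of the sum in \eqref{est} is at most $\nu l^2\varrho^l/c$. For fixed $l$ it also stays bounded as $\nu\to\infty$, because $\tau_0$ is irrational. By dominated convergence the sum is $o(\nu)$, uniformly. Hence
\be\label{mn}
|\Psi^{m,n}|\leq e^{o(\nu)-\beta(m+n)}
\ee
on $\partial D_\nu$ for $m,n\leq B\nu$, and on $I_\nu$ for all $m,n$.

By the maximum principle, $|\Psi_N-S_\nu|\leq e^{o(\nu)}$ on $D_\nu$. On $I_\nu$ we have $d=0$, so $\Psi_N-S_\nu$ is the sum of the omitted terms by Thm.~\ref{Thm:exp}(ii). These have $m+n\geq c_1\nu$, so $|\Psi_N-S_\nu|\leq e^{o(\nu)-c_1\beta\nu}$ on $I_\nu$. Lemma~\ref{Lem:T}, rescaled to $D_\nu$, now yields
\[
|\Psi_N-S_\nu|\leq e^{o(\nu)-c_2\beta\nu}\qquad\text{at }\tau=\tau_0,
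\]
where $c_1,c_2>0$ depend only on $\tau_0$.

If $\tau_0\in\Q$, we take $\varrho=1/2$. Then \eqref{mn} and the subsequent bounds hold with $o(\nu)$ replaced by $B'\nu+o(\nu)$, where $B'$ is independent of $x$. We can make $\beta$ arbitrarily large by taking $\xi(x)$ large, and the claim follows.
\end{proof}

\subsection{The Baker--Akhiezer case}
\begin{proof}[Proof of Thm.~\ref{Thm:BA}]
By Thm.~\ref{Thm:mer} and the remark after \eqref{diag}, both sides of \eqref{BA} are meromorphic on $\cA\times\C^{2N}$. For any fixed periods, they are holomorphic at generic $(x,y)$. It therefore suffices to treat $a_-/a_+\notin\R$, where Thm.~\ref{Thm:exp}(i) applies. We have $t_\de=q_\de^{m_\de}$ and $\alpha b=2\pi(m_+/a_++m_-/a_-)$.

For $m\geq1$, the invariance in (NS2) gives
\[
p(X;Y|q,q^m)=p(X;Y|q,q^{1-m})\prod_{j<k}\prod_{|n|<m}(1-q^nX_k/X_j)^{-1}.
\]
The Taylor coefficients are rational in $q$, so this also holds for $|q|>1$. Comparing with \eqref{psi}, we obtain for every $m_\de\in\Z$
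\be\label{ppsi}
e^{-2\pi m_\de(\rho,x)/a_\de}\,p_\de(x,y)=\frac{e^{-i\alpha(x,y)}\,\psi_\de(l_\de;x,y)}{\De_\de(m_\de;x)\prod_{j<k}\prod_{n=1}^{l_\de}s_\de(y_k-y_j-ina_{-\de})}.
\ee

It remains to combine the last product with $\cC(y)$. Put $g(z)=G(z+ia)$. Then $g(z+ia_{-\de})=is_\de(z+ia_{-\de})g(z)$ by \eqref{G}. Since $s_\de$ is $ia_\de$-antiperiodic,
\[
\frac{G(z-ia+ib)}{G(z+ia)}=(-1)^{(m_+-1)(m_--1)}\prod_{\de=+,-}\frac{g(z+i(m_\de-1)a_{-\de})}{g(z)}.
\]
The factor indexed by $\de$ equals $\prod_{n=1}^{l_\de}is_\de(z+ina_{-\de})$ if $m_\de\geq1$, and $\prod_{n=0}^{l_\de}(is_\de(z-ina_{-\de}))^{-1}$ if $m_\de\leq0$. In both cases, dividing it by $\prod_{n=1}^{l_\de}s_\de(-z-ina_{-\de})$ leaves
\[
i^{1-m_\de}\prod_{|n|<1-m_\de}s_\de(-z+ina_{-\de})^{-1}.
\]
We set $z=y_j-y_k$ and multiply over $j<k$ and $\de$. As
\[
(-1)^{(m_+-1)(m_--1)}i^{2-m_+-m_-}=\varepsilon,
\]
it follows from \eqref{ppsi} that each term of \eqref{exp} equals the corresponding term of \eqref{BA}.
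\end{proof}

We conclude by noting that, for $a_\pm>0$ and $0<b<2a$, the condition $b\in\cL$ is also necessary for a formula of this kind. Suppose $\Psi_N=\sum_\sigma e^{i\alpha(x,\sigma y)}R_\sigma$, where $R_\sigma$ depends on $x$ as a rational function of exponentials $e^{2\pi(\lambda,x)/a_\pm}$, with $\lambda$ in the weight lattice of $A_{N-1}$. Take a generic $y$ as in Prop.~\ref{Prop:lim}, and compare leading exponents along a generic ray in the chamber. This gives $b\rho=a_-\lambda_++a_+\lambda_-$ for two weights $\lambda_\pm$. Pairing with a simple root shows that $b\in\cL$.

\end{document}
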